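\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Var}{Var}
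\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Logarithmic Sobolev inequality in gamma analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be the gamma measure on the cone of discrete Radon measures on $\R^d$. We prove that $\G$ satisfies a logarithmic Sobolev inequality for the natural (Hellinger--Kantorovich) gradient if and only if $d=1$. The proof goes through the Dirichlet--Ferguson measure on the Wasserstein space over an interval. We show that its heat semigroup has a spectral gap, has a bounded kernel of size $\exp(t^{-1/3+o(1)})$, and obeys Varadhan's formula. We also show that the two Dirichlet forms of Hagedorn, Kondratiev, Lytvynov, and Vershik differ exactly when $d=1$. In this dimension, the diffusion is a discrete measure at almost every time, but has no atoms at a residual set of times.
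\end{abstract}

\maketitle

\section{Introduction}

Much of the analysis of systems with infinitely many degrees of freedom rests on inequalities whose constants do not depend on the dimension. The best known of them is the logarithmic Sobolev inequality for Gaussian measure \cite{Gross}, which gives hypercontractivity and exponential decay of entropy. For Poisson measure it fails, see Surgailis \cite{Sur}. The reason is that a cloud of $n$ independent particles may have entropy of order $n\log n$ and energy of order $n$.

The gamma measure $\G$ is a third basic example of a measure in infinite dimensions \cite{TVY}. It lives on the cone $\K(\R^d)$ of discrete Radon measures $\eta=\sum_is_i\delta_{x_i}$. Hagedorn, Kondratiev, Lytvynov, and Vershik \cite{HKLV} (see also \cite{KLV}) studied Laplace operators on this cone. These come from the Dirichlet form
$$\E^\M(F)=\int d\G(\eta)\int d\eta(x)\,\big(|\nabla^\inn F(\eta,x)|^2+|\nabla^\ext F(\eta,x)|^2\big),$$
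in which the intrinsic gradient moves the points $x_i$ and the extrinsic gradient changes the masses $s_i$. Up to normalization, this is the gradient of the Hellinger--Kantorovich geometry, see Dello Schiavo and Sodini \cite{DS25}. The intrinsic part alone is the gradient of the Wasserstein geometry.

The form can be closed starting from two sets of test functions. Functions of the pairs $(x_i,s_i)$ give a domain $D(\E^\M)$. Functions of the integrals $\int f\,d\eta$ give a domain $D_1(\E^\M)\subset D(\E^\M)$, which is the one that appears in metric geometry. In \cite[Remark~4.9]{HKLV}, it was conjectured that the two domains differ, and that the smaller one admits no conservative diffusion on $\K(\R^d)$.

The later work on these diffusions deals mainly with dimension $d\ge2$, where atoms do not meet. A diffusion on $\K(\R^d)$ for the larger domain was constructed in \cite{CKL}. Over a closed manifold of dimension $d\ge2$, the generator was recently shown to be essentially self-adjoint, with a semigroup given by the motion of a single atom \cite{DS26}. The Wasserstein counterpart of $\G$ is the Dirichlet--Ferguson measure. For $d\ge2$, its diffusion consists of independent Brownian particles with frozen masses. It is not ergodic, and Varadhan's formula fails for it \cite{D22,D24}.

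Spectral gaps for gamma and Dirichlet--Ferguson measures are known when the extrinsic gradient is present \cite{St,W20,RW}. For this gradient alone, the logarithmic Sobolev inequality is false \cite{St,W20}. The logarithmic Sobolev inequalities of D\"oring and Stannat \cite{DoS} and of Shao \cite{Shao} are also built on the Dirichlet process, but concern other forms. The first one is for the entropic measure of \cite{vRS}. In the second one, diffeomorphisms act on the values of the distribution function, so that they do not move the atoms.

The main result of this paper (Theorem~\ref{LSI}) is that, \emph{for $d=1$, the gamma measure on the whole line satisfies the logarithmic Sobolev inequality}
$$\Ent_\G(F^2)\le C\,\E^\M(F),\qquad F\in D_1(\E^\M).$$
The inequality is false for $d\ge2$. It is also false for each of the two gradients taken separately, and on the larger domain.

We derive it from results on the Dirichlet--Ferguson measure over $[0,1]$, in which only the Wasserstein gradient is used. The spectral gap is at least one for all values of the parameter (Lemma~\ref{poincare}). Varadhan's formula holds with the Wasserstein distance, for all sets of positive measure (Theorem~\ref{varadhan}). The semigroup is ultracontractive, and we find the exact exponent of the heat kernel (Theorem~\ref{kernel}). To our knowledge, even the ergodicity of this diffusion is new. Finally, both conjectures from \cite{HKLV} turn out to be true for $d=1$ (Theorem~\ref{paths}) and false for $d\ge2$ (Proposition~\ref{equal}).

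All the one-dimensional results have the same source. On the line, atoms collide, and a function from the smaller domain cannot distinguish two colliding atoms from a single one. Hence the intrinsic energy controls the splitting and merging of masses. We exploit this through the representation of the masses as the spacings of a scale invariant Poisson process \cite{Arr}, in which deleting a point amounts to merging two atoms.

The paper is organized as follows. Section~\ref{s2} introduces the Dirichlet forms and compares their domains for $d\ge2$. Sections~\ref{s3} and~\ref{s4} treat the Dirichlet--Ferguson measure. The logarithmic Sobolev inequality is proved in Section~\ref{s5}, and sample paths are studied in Section~\ref{s6}. Throughout, the coefficient $c$ of \cite{HKLV} is equal to one.

\section{Gamma measure and Dirichlet forms}\label{s2}

Let $X=\R^d$ and $\hat X=X\times(0,\infty)$. We write $\M(X)$ for the space of Radon measures on $X$ with the vague topology, $\K(X)$ for its subset of purely atomic measures, and $\la f,\eta\ra=\int f\,d\eta$. The gamma measure $\G$ is the law of $\sum_is_i\delta_{x_i}$, where $\{(x_i,s_i)\}$ is a Poisson process on $\hat X$ with intensity $d\varkappa=dx\,s^{-1}e^{-s}ds$. The local masses have all moments, and for measurable $H\ge0$ the Mecke identity reads
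\begin{equation}\label{mecke}
\int d\G(\eta)\int_Xd\eta(x)\,H(\eta,x)=\int d\G(\eta)\int_{\hat X}dx\,ds\,e^{-s}H(\eta+s\delta_x,x).
\end{equation}
In particular, a property that holds for $\G$-a.a.\ $\eta$ holds for $\eta+s\delta_x$ for $d\G\,dx\,ds$-a.a.\ $(\eta,x,s)$.

We will also use the Poincar\'e inequality for a Poisson process $\Pi$ with a $\sigma$-finite non-atomic intensity $\nu$ \cite[Chap.~18]{LP}. For square integrable $G$,
\begin{equation}\label{PP}
\Var G\le\EE\int\big(G(\Pi\cup p)-G(\Pi)\big)^2d\nu(p)=\EE\sum_{p\in\Pi}\big(G(\Pi)-G(\Pi\setminus p)\big)^2.
\end{equation}

Let $\FC(X)$ be the set of cylinder functions
\begin{equation}\label{cyl}
F(\eta)=g(\la f_1,\eta\ra,\dots,\la f_k,\eta\ra),\qquad g\in C_b^\infty(\R^k),\ f_i\in C_0^\infty(X).
\end{equation}
Their gradients are $\nabla^\ext F(\eta,x)=\sum_i(\partial_ig)f_i(x)$ and $\nabla^\inn F(\eta,x)=\sum_i(\partial_ig)\nabla f_i(x)$. The set $\FC(\hat X)$ is defined in the same way, with $\la f_i,\eta\ra$ replaced by $\lla\varphi_i,\eta\rra=\sum_j\varphi_i(x_j,s_j)$, where $\varphi_i\in C_0^\infty(\hat X)$. Put
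\begin{equation}\label{forms}
\begin{aligned}
\E^\inn(F)&=\int d\G(\eta)\int_{\hat X}dx\,ds\,e^{-s}s^{-2}|\nabla_xF(\eta+s\delta_x)|^2,\\
\E^\ext(F)&=\int d\G(\eta)\int_{\hat X}dx\,ds\,e^{-s}|\partial_sF(\eta+s\delta_x)|^2,
\end{aligned}
\end{equation}
and $\E^\M=\E^\inn+\E^\ext$. For $F\in\FC(X)$, formula \eqref{mecke} shows that this agrees with the definition in the Introduction.

Let $\sharp=\inn,\ext,\M$. By \cite[Propositions~4.5 and~4.7]{HKLV}, the form $(\E^\sharp,\FC(\hat X))$ is closable on $L^2(\G)$, its closure is a Dirichlet form, and the domain $D(\E^\sharp)$ of the closure contains $\FC(X)$. The closure of $\FC(X)$ in $D(\E^\sharp)$ is denoted by $D_1(\E^\sharp)$. Since weak differentiation is a closed operation, \eqref{forms} holds on $D(\E^\sharp)$ with weak derivatives. By weak compactness, an $L^2$-limit of functions from $D_1(\E^\sharp)$ with bounded energies belongs to $D_1(\E^\sharp)$.

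Over closed manifolds of dimension $d\ge2$, counterparts of the next statement are contained in \cite{D22,DS26}. We need it on $\R^d$ and give a direct proof.

\begin{proposition}\label{equal}
If $d\ge2$ or $\sharp=\ext$, then $D_1(\E^\sharp)=D(\E^\sharp)$.
\end{proposition}

\begin{proof}
The space $D_1(\E^\sharp)$ is stable under composition with Lipschitz functions. So it suffices to show that it contains $\lla\varphi,\cdot\rra$ for $\varphi\in C_0^\infty(\hat X)$. Let $\phi(x,s)=\varphi(x,s)/s$, extended by zero to $s\le0$. Fix an even $\rho\in C_0^\infty(X)$ with $0\le\rho\le1$ which equals one near the origin. For $0<\varepsilon\le1$, let $\rho_\varepsilon=\rho(\cdot/\varepsilon)$ and
$$U_\varepsilon(\eta)=\int\phi\big(x,\rho_\varepsilon*\eta(x)\big)\,d\eta(x).$$
By dominated convergence, $U_\varepsilon\to\lla\varphi,\cdot\rra$ in $L^2(\G)$. The derivative of $U_\varepsilon$ in the direction $\delta_y$ is
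$$\psi_\varepsilon(\eta,y)=\phi\big(y,\rho_\varepsilon*\eta(y)\big)+\int(\partial_s\phi)\big(x,\rho_\varepsilon*\eta(x)\big)\rho_\varepsilon(x-y)\,d\eta(x).$$
For a ball $\Lambda$ and a constant $C$ independent of $\varepsilon$,
\begin{equation}\label{psi}
|\psi_\varepsilon|\le C\chi_\Lambda(y)(1+\eta(\Lambda)),\qquad|\nabla_y\psi_\varepsilon|\le C\chi_\Lambda(y)\big(1+|\nabla\rho_\varepsilon|*\eta(y)\big).
\end{equation}

Fix $\varepsilon$. Take a smooth partition of unity $h_j(x)=h(kx-j)$, $j\in\mathbb Z^d$, with $h\ge0$ of compact support, and put $\eta_k=\sum_j\la h_j,\eta\ra\delta_{j/k}$. The function $\eta\mapsto U_\varepsilon(\eta_k)$ has the form \eqref{cyl} with $g$ and its derivatives of polynomial growth, so it lies in $D_1(\E^\sharp)$. Its extrinsic gradient is $\sum_j\psi_\varepsilon(\eta_k,j/k)h_j$. As $\sum_j\nabla h_j=0$, the Lipschitz constant of this function is at most a fixed multiple of that of $\psi_\varepsilon(\eta_k,\cdot)$. By \eqref{psi}, the energies are bounded in $k$. Letting $k\to\infty$, we get $U_\varepsilon\in D_1(\E^\sharp)$.

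By \eqref{forms} and \eqref{psi}, $\E^\ext(U_\varepsilon)$ is bounded in $\varepsilon$. Since $\nabla\rho_\varepsilon(0)=0$, an atom at $y$ does not contribute to $|\nabla\rho_\varepsilon|*\eta(y)$. Therefore, with a new constant $C$,
$$\E^\inn(U_\varepsilon)\le C\big(1+\|\nabla\rho_\varepsilon\|_1^2+\|\nabla\rho_\varepsilon\|_2^2\big).$$
The right hand side is $O(1+\varepsilon^{d-2})$, which is bounded for $d\ge2$.
\end{proof}

\begin{remark}
For $d\ge2$, a conservative diffusion on $\K(X)$ associated with $(\E^\M,D(\E^\M))$ is given by the main theorem of \cite{CKL} and the remark that follows it. By Proposition~\ref{equal}, it is also associated with $(\E^\M,D_1(\E^\M))$.
\end{remark}

\section{Dirichlet--Ferguson measure}\label{s3}

Fix $\theta>0$ and let $J=[0,1]$. In this section and the next one, $c$ and $C$ denote positive constants that depend only on $\theta$. The total mass of a measure $\zeta$ is denoted by $|\zeta|$.

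Let $I\subset J$ be an interval and $a=a_I=\theta|I|$. Let $\G_I$ be the gamma measure over $I$ with $dx$ replaced by $\theta\,dx$, and let $d\cL_I(\zeta)=e^{|\zeta|}d\G_I(\zeta)$ be the infinite dimensional Lebesgue measure of \cite{TVY}. If $I$ is divided into subintervals, $\cL_I$ is the product of the corresponding measures. The Mecke identity becomes
\begin{equation}\label{meckeL}
\int d\cL_I(\zeta)\int_Id\zeta(x)\,H(\zeta,x)=\theta\int d\cL_I(\zeta)\int_Idx\int_0^\infty dt\,H(\zeta+t\delta_x,x).
\end{equation}
We have
$$\cL_I=\int_0^\infty\D_I^m\,q_I(m)\,dm,\qquad q_I(m)=m^{a-1}/\Gamma(a),$$
where $\D_I^m$ is the law of $m$ times a Dirichlet process with parameter $\theta\,dx$ on $I$ \cite{Fer}. Let $\Q_I^m$ be the normalized restriction of $\cL_I$ to $\{|\zeta|<m\}$, a set of measure $m^a/\Gamma(a+1)$.

We use the stick-breaking construction \cite{Set} in the following form, cf.\ \cite{Arr}. Let $(T_k,X_k)_{k\ge1}$, with $T_1>T_2>\cdots$, be a Poisson process on $(0,m)\times I$ with intensity $\theta\,T^{-1}dT\,dx$. Let $T_0=m$, let $X_0$ be independent and uniform on $I$, and put
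\begin{equation}\label{stick}
s_k=T_k-T_{k+1},\qquad\zeta=\sum_{k\ge1}s_k\delta_{X_k},\qquad\mu=\zeta+(m-|\zeta|)\delta_{X_0}.
\end{equation}
Then $\zeta$ has law $\Q_I^m$ and $\mu$ has law $\D_I^m$. Given $\mu$, the point $X_0$ has law $\mu/m$. Given $\zeta$, the point $X_1$ has law $\zeta/|\zeta|$.

Define $\FC(I)$ by \eqref{cyl} with $f_i\in C^\infty(\bar I)$. For such a function and $\mu=\sum_ks_k\delta_{X_k}$, let
\begin{equation}\label{S}
S_IF(\mu)=\int_I|\nabla^\inn F(\mu,x)|^2d\mu(x)=\sum_{X_k\in I}s_k^{-1}(\partial_{X_k}F)^2.
\end{equation}
The Dirichlet--Ferguson measure is $\D=\D_J^1$, and its Wasserstein energy is
$$\E(F)=\int S_JF\,d\D,\qquad F\in\FC(J).$$
By \eqref{S}, this is a restriction of a closed form defined by weak derivatives in the independent uniform variables $X_k$. Hence it is closable. The closure $(\E,D(\E))$ is a conservative local Dirichlet form on $L^2(\D)$, whose square field $S_J$ is given by the last expression in \eqref{S}. We write $(P_t)$ for its semigroup.

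For $F\in\FC(I)$, put $\omega(\zeta,t)=\sup_{y\in I}|F(\zeta+t\delta_y)-F(\zeta)|$.

\begin{lemma}\label{poincare}
For $F\in\FC(I)$ and $m>0$,
\begin{align}
\Var_{\D_I^m}F&\le m|I|^2\int S_IF\,d\D_I^m,\label{P1}\\
\Var_{\Q_I^m}F&\le\int\Big(m|I|^2S_IF+a\int_0^m\omega^2\,\frac{dt}t\Big)d\Q_I^m.\label{P2}
\end{align}
In particular, $\Var_\D F\le\E(F)$ on $D(\E)$.
\end{lemma}

\begin{proof}
For $f\in C^1(\bar I)$, the squared oscillation of $f$ is at most $|I|^2$ times the mean of $(f')^2$ over $I$.

Apply \eqref{PP} to $F(\mu)$, with $\mu$ as in \eqref{stick} and $X_0$ fixed. Deleting the point $(T_k,X_k)$ has the same effect on $\mu$ as moving $X_k$ to $X_{k-1}$. The variable $X_k$ is uniform and independent of all the others. So the $k$-th term in \eqref{PP} has expectation at most $|I|^2\,\EE(\partial_{X_k}F)^2$. The expected variance in $X_0$ obeys the same bound with $k=0$. Since $s_k\le m$, we get \eqref{P1}.

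For $F(\zeta)$, the terms with $k\ge2$ are estimated in the same way. Deleting the first point removes the atom at $X_1$. By \eqref{meckeL}, the expectation of this term is
$$\theta\int d\Q_I^m(\zeta)\int_Idx\int_0^{m-|\zeta|}\big(F(\zeta+t\delta_x)-F(\zeta)\big)^2\frac{dt}{|\zeta|+t}.$$
This gives \eqref{P2}.
\end{proof}

The next lemma allows the total mass to vary in a small window.

\begin{lemma}\label{cell}
Let $a\le1$, $h>0$, $z\in\{0,1,2,\dots\}$, and $(z+1)h\le1$. Let $\mathcal B$ be the normalized restriction of $\cL_I$ to $\{zh\le|\zeta|<(z+1)h\}$. Then, for $F\in\FC(I)$,
$$\Var_{\mathcal B}F\le5\int\Big(|I|^2S_IF+h\int_0^h\omega^2\,\frac{dt}{t^2}\Big)d\mathcal B.$$
\end{lemma}

\begin{proof}
For $z=0$, this follows from \eqref{P2}. Let $z\ge1$. The density $p(m)$ of $|\zeta|$ under $\mathcal B$ is then at most $2/h$. Let $g(m)$ and $v(m)$ be the mean and the variance of $F$ under $\D_I^m$.

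Take $m<m'=m+t$ in $[zh,(z+1)h)$, and let $\zeta$, $\mu$ be as in \eqref{stick}. Put
$$\mu'=\mu+t\delta_{X_0}=\zeta+(m'-|\zeta|)\delta_{X_0}.$$
Since $\Q_I^m\le(m'/m)^a\Q_I^{m'}\le2\Q_I^{m'}$, the law of $\mu'$ is at most $2\D_I^{m'}$. Hence
\begin{align*}
(g(m')-g(m))^2&\le2\,\EE(F(\mu')-g(m'))^2+2\,\EE(F(\mu')-F(\mu))^2\\
&\le4v(m')+2\int\omega(\cdot,t)^2d\D_I^m.
\end{align*}
Integrating against $p(m)p(m')$ over $m<m'$ bounds the variance of $g$. Thus
$$\Var_{\mathcal B}F\le5\int vp\,dm+\frac4h\int\Big(\int_0^h\omega^2dt\Big)d\mathcal B.$$
It remains to use \eqref{P1} and the inequality $1/h\le h/t^2$.
\end{proof}

The same representation identifies the intrinsic metric of $\E$ with the quadratic Wasserstein distance $W_2$.

\begin{theorem}\label{varadhan}
A bounded function $F$ belongs to $D(\E)$ and satisfies $S_JF\le1$ a.e.\ if and only if it has a version which is $1$-Lipschitz for $W_2$. For all Borel sets $A,B$ of positive $\D$-measure,
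$$\lim_{t\downarrow0}4t\log\int_AP_t\chi_B\,d\D=-\essinf_{(\mu,\nu)\in A\times B}W_2(\mu,\nu)^2.$$
\end{theorem}

\begin{proof}
By \cite{FSS}, for any finite Borel measure on the Wasserstein space over $\R$, a bounded $1$-Lipschitz function is an $L^2$-limit of cylinder functions whose gradient norms converge in $L^2$ to a function $\le1$. This gives the `if' part.

Conversely, let $F\in D(\E)$ be bounded and $S_JF\le1$. Let $\mathcal H$ be the set of measurable maps $Y:(0,1)\to J$ with the $L^2$-distance, and let $\mu_Y$ be the image of Lebesgue measure under $Y$. Take $I=J$ and $m=1$ in \eqref{stick}, and let $\T=\{T_k\}_{k\ge1}$. Denote by $\mathcal H_\T$ the compact set of maps which are constant on each interval $(T_{k+1},T_k)$. If $Y$ takes the value $X_k$ on this interval, then $\mu_Y=\mu$.

\emph{Step 1.} Fix a typical $\T$. By Jensen's inequality, the conditional expectation of $F$ given $X_0,\dots,X_n$ satisfies $\sum_{k\le n}s_k^{-1}(\partial_{X_k}\,\cdot\,)^2\le1$ on the cube $J^{n+1}$. So it is $1$-Lipschitz on $\mathcal H_\T$. These functions converge a.e., hence uniformly. Their limit $\Phi_\T$ is a $1$-Lipschitz version of $Y\mapsto F(\mu_Y)$ on $\mathcal H_\T$.

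\emph{Step 2.} Choose $F_j\in\FC(J)$ with $\sum_j(\|F_j-F\|_2^2+\E(F_j-F))<\infty$. For a.a.\ $\T$ and each $k$, the one-dimensional Sobolev inequality shows that
$$\sup_{X_k\in J}|F_j(\mu_Y)-\Phi_\T(Y)|\to0$$
in $L^2$ of the other variables $X_i$. In particular, we may set $X_k=X_{k-1}$.

If $t$ is an independent uniform point of $(0,1)$, the law of $\T\cup\{t\}$ is absolutely continuous with respect to that of $\T$. Apply the above to $\T\cup\{t\}$ and the new point. We find that $F_j(\mu_Y)$ converges on $\mathcal H_\T$ to both $\Phi_{\T\cup\{t\}}$ and $\Phi_\T$. Hence $\Phi_{\T\cup\{t\}}$ a.s.\ extends $\Phi_\T$.

\emph{Step 3.} Let $t_1,t_2,\dots$ be independent uniform points. By Step~2, the functions $\Phi_{\T\cup\{t_1,\dots,t_k\}}$ a.s.\ extend each other. Their domains have a dense union, so they define a $1$-Lipschitz function $\Phi$ on $\mathcal H$.

The law of $\T\cap(0,1/n)$ is absolutely continuous with respect to that of $\T$. Moreover, $\T$ is obtained from this set by adding finitely many independent points with densities. By Step~2 again, $\T\cap(0,1/n)$ and $(t_k)_{k\ge n}$ a.s.\ produce the same function $\Phi$. Kolmogorov's zero-one law and the separability of $\mathcal H$ show that $\Phi$ is not random. Thus $F(\mu_Y)=\Phi(Y)$ a.s.

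\emph{Step 4.} The vector $(s_0,\dots,s_{k-1})$ has a positive density on the open simplex, and the later points depend on it only through $T_k$. So a permutation of the first $k$ steps of $Y$ preserves null sets. It also preserves $\mu_Y$, hence it a.s.\ preserves $\Phi(Y)$. By continuity, $\Phi$ is invariant under permutations of the steps of any finite step function. Therefore $\Phi(Y)=\Phi(Y^*)$ on $\mathcal H$, where $Y^*$ is the increasing rearrangement of $Y$. Since $W_2(\mu_Y,\mu_Z)=\|Y^*-Z^*\|_2$, the `only if' part follows.

Finally, for a conservative local Dirichlet form on a probability space, the theorem of Hino and Ram\'\i rez \cite{HR} states that the limit in question is $-d(A,B)^2$. Here $d(A,B)$ is the supremum of $\essinf_BF-\esssup_AF$ over bounded $F\in D(\E)$ with $S_JF\le1$. By the first assertion, $d(A,B)$ is the $W_2$-distance between the supports of $\chi_A\D$ and $\chi_B\D$.
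\end{proof}

\section{Estimates of the heat kernel}\label{s4}

For a partition $\cP$ of $J$ into intervals, let $\sigma(\cP)$ be the $\sigma$-algebra generated by the masses $\mu(I)$, $I\in\cP$. Let $E_\cP$ be the conditional expectation given $\sigma(\cP)$ under $\D$. Given these masses, the restrictions of $\mu$ to the intervals are independent, with laws $\D_I^{\mu(I)}$. Let $\cP_N$ be the partition into $N$ equal intervals. Then \eqref{P1} and the tensorization of variance give
\begin{equation}\label{coarse}
\|F-E_{\cP_N}F\|_2^2\le N^{-2}\E(F).
\end{equation}

Our key estimate is a super Poincar\'e inequality in the sense of Wang \cite{W00}.

\begin{theorem}\label{super}
If $n$ is a sufficiently large power of two, then
$$\|F\|_2^2\le Cn^{-4}\E(F)+n^{Cn}\|F\|_1^2,\qquad F\in D(\E).$$
\end{theorem}

\begin{proof}
We may assume that $F\in\FC(J)$. Put $N=n^2$. Call a partition of $J$ \emph{admissible} if it consists of at most $4n$ dyadic intervals of length $\ge1/N$. There are at most $N^{4n}$ admissible partitions.

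Starting from $J$, bisect each dyadic interval $I$ for which $\mu(I)|I|^2>n^{-3}$, and continue with its halves. Let $\cR(\mu)$ be the resulting partition. Each bisected interval is longer than $1/N$. In generation $k$, at most $\min\{2^k,n^34^{-k}\}$ intervals are bisected. Summing over $k$, we see that $\cR(\mu)$ is admissible and has at most $3n$ elements. For each possible value $\cR$, the event $A_\cR=\{\cR(\mu)=\cR\}$ belongs to $\sigma(\cR)$.

For a dyadic interval $I$, let $U_I$ be the fraction of $\mu(I)$ which lies in the left half of $I$. Under $\D$, these variables are independent, and they determine $\mu$. Let $E_I$ be the operator which integrates out all $U_{I'}$ with $I'\subset I$. In other words, it integrates the restriction of $\mu$ to $I$ against $\D_I^{\mu(I)}$. The $E_I$ are commuting orthogonal projections, and $E_I\le E_{I'}$ for $I'\subset I$. For a dyadic partition $\cP$, we have $E_\cP=\prod_{I\in\cP}E_I$.

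Let $\mathcal I(\cR)$ be the set of dyadic intervals which are longer than $1/N$ and are contained in an element of $\cR$. Define
$$\mathcal N_\cR=\sum_{I\in\mathcal I(\cR)}(1-E_I),\qquad\Pi_\cR=E_{\cP_N}\,\chi_{[0,n]}(\mathcal N_\cR),\qquad\Pi=\sum_\cR\chi_{A_\cR}\Pi_\cR.$$
Multiplication by $\chi_{A_\cR}$ commutes with $E_{\cP_N}$ and with each $E_I$, $I\in\mathcal I(\cR)$. Hence $\Pi$ is an orthogonal projection.

Suppose that $I$ lies $k$ generations below an element of $\cR$. On $A_\cR$ we have $\mu(I)|I|^2\le4^{-k}n^{-3}$, so \eqref{P1} yields
$$\|\chi_{A_\cR}(1-E_I)F\|_2^2\le4^{-k}n^{-3}\int_{A_\cR}S_IF\,d\D.$$
For a fixed $k$, these intervals are disjoint. Since $1-\Pi_\cR\le(1-E_{\cP_N})+n^{-1}\mathcal N_\cR$, we get from \eqref{coarse}
\begin{equation}\label{proj1}
\|F-\Pi F\|_2^2\le\big(N^{-2}+\tfrac43n^{-4}\big)\E(F)\le3n^{-4}\E(F).
\end{equation}

Next, consider a joint eigenspace of the operators $E_I$, $I\in\mathcal I(\cR)$, inside the range of $\Pi_\cR$. At most $n$ of these operators vanish on it. The set of the corresponding intervals is closed under passing to the parent within $\mathcal I(\cR)$. By bisecting these intervals, we refine $\cR$ to an admissible partition $\cP$ such that $E_\cP=1$ on the eigenspace. As all the operators commute, $\Pi_\cR\le\sum_\cP E_\cP$, the sum being over admissible partitions. Therefore,
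\begin{equation}\label{proj2}
\|\Pi G\|_2^2\le N^{8n}\max_{\cP\text{ admissible}}\|E_\cP G\|_2^2,\qquad G\in L^2(\D).
\end{equation}

Let $\bar F$ be the function from Lemma~\ref{smooth} below. By \eqref{proj1} and \eqref{proj2},
\begin{align*}
\|F\|_2&\le\|F-\Pi F\|_2+\|F-\bar F\|_2+\|\Pi\bar F\|_2\\
&\le Cn^{-2}\E(F)^{1/2}+2n^{-1}\|F\|_2+n^{Cn}\|F\|_1.
\end{align*}
For $n\ge4$, the middle term is absorbed by the left hand side.
\end{proof}

\begin{lemma}\label{smooth}
Let $N\ge\max\{\theta,4\}$ be a power of two, and let $F\in\FC(J)$. There exists $\bar F\in L^2(\D)$ such that
\begin{equation}\label{sm1}
\|F-\bar F\|_2^2\le CN^{-2}\E(F)+4N^{-1}\|F\|_2^2
\end{equation}
and, for each partition $\cP$ of $J$ into $p$ dyadic intervals of length $\ge1/N$,
\begin{equation}\label{sm2}
\|E_\cP\bar F\|_\infty\le N^{Cp}\|F\|_1.
\end{equation}
\end{lemma}

\begin{proof}
We use one atom as a reservoir of mass. Under $\PP$, let $\zeta$ have law $\Q_J^1$ and let $\xi$ be independent and uniform on $J$. Put
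$$\mu=\zeta+(1-|\zeta|)\delta_\xi,\qquad\tilde F(\zeta,\xi)=F(\mu).$$
By \eqref{stick}, $\mu$ has law $\D$. Let
$$\Omega(\zeta,\xi,t)=\sup_{y\in J}|\tilde F(\zeta+t\delta_y,\xi)-\tilde F(\zeta,\xi)|.$$
Since $\tilde F(\zeta+t\delta_\xi,\xi)=\tilde F(\zeta,\xi)$, we have $\Omega^2\le\int_J|\partial_y\tilde F(\zeta+t\delta_y,\xi)|^2dy$. Hence, by \eqref{meckeL},
\begin{equation}\label{transfer}
\theta\,\EE\int_0^{1-|\zeta|}\Omega^2\,\frac{dt}{t^2}\le\EE\int_J|\nabla^\inn F(\mu,x)|^2d\zeta(x)\le\E(F).
\end{equation}

Let $h=N^{-3}$. A \emph{block} is a set of the form
$$B=\big\{(\zeta,\xi):\ \xi\in K,\ \ z_Ih\le\zeta(I)<(z_I+1)h\text{ for all }I\in\cP_N\big\},$$
where $K\in\cP_N$ and the integers $z_I\ge0$ satisfy $\sum_I(z_I+1)h\le1-h$. Different blocks are disjoint. Define
$$G=\sum_B\chi_B\,\EE(\tilde F\mid B),\qquad\bar F=\EE(G\mid\mu).$$

\emph{Proof of \eqref{sm1}.} It suffices to estimate $\EE(\tilde F-G)^2$. The measure $\PP(\cdot\mid B)$ is the product of the uniform law on $K$ and of $N$ measures as in Lemma~\ref{cell}. As a function of the restriction of $\zeta$ to $I$, the function $\tilde F$ belongs to $\FC(I)$, and its intrinsic gradient is $\nabla^\inn F(\mu,\cdot)$. Also, $h<1-|\zeta|$ on $B$, and $(\partial_\xi\tilde F)^2\le S_JF(\mu)$. Tensorization of variance, Lemma~\ref{cell}, and \eqref{transfer} now give
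$$\sum_B\EE\big[\chi_B(\tilde F-G)^2\big]\le\big(6N^{-2}+5\theta^{-1}Nh\big)\E(F)\le CN^{-2}\E(F).$$

Outside the blocks, $G=0$ and $1-|\zeta|<\delta:=2N^{-2}$. Given $\mu$, the latter event has probability $r(\mu)=\mu(\{x:\mu(\{x\})<\delta\})$. Condition on $\sigma(\cP_N)$. The mass of a size-biased atom of $\mu$ in $I\in\cP_N$ is then $\mu(I)$ times a beta$(1,\theta/N)$ variable. Since $\theta/N\le1$, it is smaller than $\delta$ with probability at most $\delta/\mu(I)$. Thus $E_{\cP_N}r\le N\delta$. By \eqref{coarse},
\begin{align*}
\int F^2r\,d\D&\le2\|F-E_{\cP_N}F\|_2^2+2N\delta\|E_{\cP_N}F\|_2^2\\
&\le2N^{-2}\E(F)+4N^{-1}\|F\|_2^2.
\end{align*}
This proves \eqref{sm1}.

\emph{Proof of \eqref{sm2}.} Consider the variables $\xi$ and $m_I=\zeta(I)$, $I\in\cP$. Under $\PP$, their joint density is $\Gamma(\theta+1)\prod_Iq_I(m_I)$ on $\{\sum_Im_I<1\}$. Under $\PP(\cdot\mid B)$, they are independent and lie in the same set, and the density of $\xi$ is at most $N$. We claim that the density of $m_I$ is at most $N^Cq_I$.

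Suppose first that $z_{I'}=0$ for all $I'\in\cP_N$ inside $I$. Then we condition $\cL_I$ on a set of measure $\prod_{I'}h^{a_{I'}}/\Gamma(a_{I'}+1)\ge h^\theta$, and the claim follows. Otherwise, one of the independent summands $\zeta(I')$ of $m_I$ has density at most $2/h$, and hence so does $m_I$. In this case $m_I\in[h,1)$, where $q_I\ge h^\theta/\Gamma(a_I)\ge ch^\theta/N$. The claim is proved.

The variables $\xi$ and $m_I$ determine the masses $\mu(I)$, $I\in\cP$. So $\PP(A\mid B)\le N^{Cp}\,\PP(A)$ for all $A\in\sigma(\cP)$. Consequently,
$$|\EE(\chi_AG)|\le\sum_B\EE(\chi_B|\tilde F|)\,\PP(A\mid B)\le N^{Cp}\|F\|_1\,\PP(A),$$
which is \eqref{sm2}.
\end{proof}

Given a large $y$, let $n$ be the largest power of two for which $n^{Cn}\le e^y/2$. Theorem~\ref{super} then shows that, for some $y_0$ and all $y\ge y_0$,
\begin{equation}\label{nash}
\|F\|_2^2\ge e^y\|F\|_1^2\quad\Longrightarrow\quad\E(F)\ge c\,(y/\log y)^4\|F\|_2^2.
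\end{equation}

\begin{theorem}\label{kernel}
For each $t>0$, the operator $P_t$ has a bounded kernel $p_t$ with respect to $\D$. In particular, the generator has discrete spectrum. For all sufficiently small $t$,
$$c\,t^{-1/3}\big(\log\tfrac1t\big)^{2/3}\le\log\|p_t\|_\infty\le C\,t^{-1/3}\big(\log\tfrac1t\big)^{4/3}.$$
\end{theorem}

\begin{proof}
For the upper bound we use Nash's argument. Let $F\in L^2(\D)$, $\|F\|_1=1$, and $y(t)=\log\|P_tF\|_2^2$. By \eqref{nash}, $y'\le-c(y/\log y)^4$ as long as $y\ge y_0$. So $y(t)\ge y_0$ implies $t\le C(\log y(t))^4/y(t)^3$. This bounds $\log\|P_t\|_{1\to2}$, and $\|P_{2t}\|_{1\to\infty}\le\|P_t\|_{1\to2}^2$.

For the lower bound, let $V(\mu)$ be the $W_1$-distance from $\mu$ to Lebesgue measure on $J$. By Theorem~\ref{varadhan}, $V\in D(\E)$ and $S_JV\le1$. Let $n$ be large and $\delta=1/(16n)$. In the notation of \eqref{stick}, test $\mu$ and Lebesgue measure against the function
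$$\min\big\{\operatorname{dist}(\cdot,\{X_0,\dots,X_{n-1}\}),\,1/(4n)\big\}.$$
This gives $V\ge(\frac12-T_n)/(4n)$. Hence
$$\D(V<\delta)\le\PP(T_n>\tfrac14)\le(\theta\log4)^n/n!.$$
On the other hand, let $N=64n$. If $|\mu(I)-1/N|\le N^{-2}$ for all $I\in\cP_N$, then $V\le2/N=\delta/2$. The Dirichlet density of these masses is at least $\Gamma(\theta)(\theta/N)^N$. Therefore, $\D(V\le\delta/2)\ge n^{-Cn}$.

Put $F=(e^{\kappa(\delta-V)}-1)_+$ with $\kappa=C'n^2\log n$. If $C'$ is large, then $\|F\|_2\ge1$, so that $\E(F)\le\kappa^2\|F+1\|_2^2\le4\kappa^2\|F\|_2^2$. By the spectral theorem and Jensen's inequality,
$$e^{-4\kappa^2t}\|F\|_2^2\le(F,P_tF)\le\|p_t\|_\infty\|F\|_1^2\le\|p_t\|_\infty\,\D(V<\delta)\|F\|_2^2.$$
Thus $\log\|p_t\|_\infty\ge\frac12n\log n-Ctn^4(\log n)^2$. Now take $n=\lfloor c\,(t\log\frac1t)^{-1/3}\rfloor$ with a small $c$.
\end{proof}

\begin{corollary}\label{defect}
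For $0<\varepsilon\le1$ and $F\in D(\E)$,
$$\Ent_\D(F^2):=\int F^2\log\frac{F^2}{\|F\|_2^2}\,d\D\le\varepsilon\,\E(F)+C\varepsilon^{-1}\|F\|_2^2.$$
Furthermore, $\Ent_\D(F^2)\le C\E(F)$.
\end{corollary}

\begin{proof}
We use the truncation method of \cite{BCLS}. Let $\|F\|_2=1$ and $F_k=\min\{(|F|-2^k)_+,2^k\}$. Then $\sum_k\E(F_k)\le\E(F)$ and $\|F_k\|_1^2\le4^{-k}\|F_k\|_2^2$. By \eqref{nash}, for all large $k$,
$$\E(F_k)\ge ck^2\|F_k\|_2^2\ge ck^24^k\,\D(|F|\ge2^{k+1}).$$
Summation gives $\int F^2(\log_+|F|)^2d\D\le C(1+\E(F))$. The first inequality follows, since $2u\le ru^2+r^{-1}$ for $r>0$. For the second one, combine it with Lemma~\ref{poincare} and Rothaus' inequality \cite[Sect.~5.1]{BGL},
\begin{equation}\label{rothaus}
\Ent(F^2)\le\Ent\big((F-\EE F)^2\big)+2\Var F.\qedhere
\end{equation}
\end{proof}

\begin{remark}
A cylinder function over the circle $\R/\mathbb Z$ is an element of $\FC(J)$ with the same energy. So the spectral gap, Theorem~\ref{super}, the upper bound in Theorem~\ref{kernel}, and Corollary~\ref{defect} also hold over the circle.
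\end{remark}

\section{Logarithmic Sobolev inequality}\label{s5}

We now return to the gamma measure over $X=\R^d$.

\begin{theorem}\label{LSI}
Let $\sharp=\inn,\ext,\M$. There exists a constant $C$ such that
\begin{equation}\label{lsi}
\Ent_\G(F^2)\le C\,\E^\sharp(F),\qquad F\in D_1(\E^\sharp),
\end{equation}
if and only if $d=1$ and $\sharp=\M$. On the domain $D(\E^\sharp)$, this inequality fails for all $d$ and $\sharp$.
\end{theorem}

\begin{proof}
Let $d=1$ and $\sharp=\M$. By Fatou's lemma, it suffices to consider $F\in\FC(X)$. Such a function depends on the restrictions of $\eta$ to finitely many unit intervals, and these restrictions are independent. Entropy tensorizes \cite[Sect.~5.2]{BGL}, and the energy is the sum of the contributions of the intervals. So it is enough to prove \eqref{lsi} for the measure $\G_J$ with $\theta=1$ and for $F\in\FC(J)$. In this part of the proof, all forms are taken over $J$.

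Write $\eta=M\mu$, where $M$ is a standard exponential variable and $\mu$ is independent with law $\D$. Put $F^M(\mu)=F(M\mu)$ and $G(M)=\|F^M\|_{L^2(\D)}$. Then
\begin{equation}\label{chain}
\Ent_{\G_J}(F^2)=\EE\,\Ent_\D\big((F^M)^2\big)+\Ent(G^2).
\end{equation}
We have $S_JF^M(\mu)=M\,S_JF(M\mu)$. Corollary~\ref{defect} with $\varepsilon=1/(1+M)$ therefore gives
\begin{equation}\label{angular}
\EE\,\Ent_\D\big((F^M)^2\big)\le\E^\inn(F)+C\,\EE\big[(1+M)G^2\big].
\end{equation}

The function $G$ is bounded and Lipschitz, and $\partial_MF^M(\mu)=\la\nabla^\ext F(M\mu,\cdot),\mu\ra$. By the Cauchy--Schwarz inequality, $\EE[M(G')^2]\le\E^\ext(F)$. Since $2M$ is the squared norm of a standard Gaussian vector in $\R^2$, Gross' inequality yields
\begin{equation}\label{radial}
\Ent(G^2)\le4\,\EE[M(G')^2]\le4\,\E^\ext(F).
\end{equation}
Integrating by parts, we also get
$$\EE[(M-1)G^2]=2\,\EE[MGG']\le\tfrac12\EE[MG^2]+2\,\EE[M(G')^2].$$
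Hence $\EE[MG^2]\le2\|F\|_2^2+4\E^\ext(F)$. Together with \eqref{chain}--\eqref{radial}, this shows that
\begin{equation}\label{deflsi}
\Ent_{\G_J}(F^2)\le C\big(\E^\M(F)+\|F\|_2^2\big).
\end{equation}

For $f\in C^1[0,\infty)$, we have $(f(s)-f(0))^2\le s\int_0^s(f')^2$, and so
$$\int_0^\infty(f(s)-f(0))^2s^{-1}e^{-s}ds\le\int_0^\infty(f')^2e^{-s}ds.$$
Apply this to $f(s)=F(\eta+s\delta_x)$. By \eqref{PP}, we recover the known bound $\Var F\le\E^\ext(F)$. Now \eqref{rothaus} and \eqref{deflsi} give \eqref{lsi}.

We turn to the negative statements. On $D(\E^\sharp)$, we use exponential vectors, following the idea of \cite{Sur}. Fix a nonzero $u\ge0$ in $C_0^\infty(\hat X)$. For $K>0$, let $f=1+Ku$ and $F=\exp\lla\log f,\cdot\rra$. By truncation, $F\in D(\E^\sharp)$. Since $F(\eta+s\delta_x)=F(\eta)f(x,s)$, we have $\E^\sharp(F)=C_uK^2\|F\|_2^2$, where $C_u$ does not depend on $K$. Under $F^2\G/\|F\|_2^2$, the atoms form a Poisson process with intensity $f^2\varkappa$. Therefore,
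$$\Ent_\G(F^2)=\|F\|_2^2\int_{\hat X}(f^2\log f^2-f^2+1)\,d\varkappa.$$
The integral grows like $K^2\log K$, so the inequality fails on $D(\E^\sharp)$. By Proposition~\ref{equal}, it also fails on $D_1(\E^\sharp)$ if $d\ge2$ or $\sharp=\ext$.

Finally, let $d=1$ and $\sharp=\inn$. For a nonzero $f\in C_0^\infty(\R)$, the function $\la f(\cdot/R),\eta\ra$ has variance $R\|f\|_2^2$ and energy $R^{-1}\|f'\|_2^2$. Letting $R\to\infty$, we see that the Poincar\'e inequality fails, and hence so does \eqref{lsi}.
\end{proof}

Gross' theorem and the standard entropy calculation \cite[Sect.~5.2]{BGL} now give the following result.

\begin{corollary}
Let $d=1$, let $(\mathbf T_t)$ be the semigroup of $(\E^\M,D_1(\E^\M))$, and let $C$ be the constant in \eqref{lsi}. Then $\mathbf T_t$ is a contraction from $L^p(\G)$ to $L^q(\G)$ whenever $1<p\le q$ and $q-1\le e^{4t/C}(p-1)$. For each probability density $F$,
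$$\Ent_\G(\mathbf T_tF)\le e^{-4t/C}\Ent_\G(F).$$
\end{corollary}

\section{Diffusion over the real line}\label{s6}

Let $d=1$. Theorem~\ref{LSI} already shows that $D_1(\E^\M)\ne D(\E^\M)$. We now prove more, and settle the second conjecture from \cite{HKLV}.

\begin{theorem}\label{paths}
Let $X=\R$ and $\sharp=\inn,\M$.
\begin{itemize}
\item[(i)] The only functions from $\FC(\hat X)$ which belong to $D_1(\E^\sharp)$ are the constants.
\item[(ii)] There exists a conservative diffusion $(\eta_t)$ on $\M(X)$ which is properly associated with $(\E^\sharp,D_1(\E^\sharp))$.
\item[(iii)] Let $\eta_0$ have law $\G$. Almost surely, $\eta_t\in\K(X)$ for Lebesgue-a.a.\ $t$, while for all $t$ in a dense $G_\delta$ subset of $[0,\infty)$ the measure $\eta_t$ has full support and no atoms.
\end{itemize}
In particular, no conservative diffusion on $\K(X)$ is associated with this form.
\end{theorem}

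\begin{proof}
Consider the vaguely open sets
$$O_n=\big\{\eta\in\M(X):\ \eta(\{x\})<1/n\text{ for all }x\in[-n,n]\big\}.$$
Each function from $\FC(\hat X)$ is constant on $O_n\cap\K(X)$ for large $n$. So (i) follows from Lemma~\ref{unique} below.

(ii) Let $W(\eta)=\int(1+x^2)^{-1}d\eta(x)$. Then $W\in D_1(\E^\sharp)$, and the sets $\{W\le k\}$ are vaguely compact. For $F\in\FC(X)$, the functions $F\min\{1,(k-W)_+\}$ vanish outside these sets and converge to $F$ in the form norm. So these sets form a nest. The functions from $\FC(X)$ are continuous, and countably many of them separate points. Thus the form is quasi-regular on $\M(X)$. It is local by \eqref{forms}, and $\E^\sharp(1)=0$. The assertion follows from \cite[Chap.~IV, Theorem~3.5, and Chap.~V, Theorem~1.11]{MR}.

(iii) The first statement follows from stationarity and Fubini's theorem. For the second one, fix $n$ and let
$$u_\lambda(\eta)=\EE_\eta\int_0^\infty\exp\Big(-t-\lambda\int_0^t\chi_{O_n}(\eta_r)\,dr\Big)dt,\qquad\lambda>0.$$
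By the Feynman--Kac formula, $u_\lambda\in D_1(\E^\sharp)$ and
$$\E^\sharp(u_\lambda)+\|u_\lambda\|_2^2+\lambda\int_{O_n}u_\lambda^2\,d\G=\int u_\lambda\,d\G\le1.$$
As $\lambda\to\infty$, each weak limit point of $u_\lambda$ in $D_1(\E^\sharp)$ vanishes a.e.\ on $O_n$. By Lemma~\ref{unique}, it is zero. Hence $\int u_\lambda\,d\G\to0$. But
$$\int u_\lambda\,d\G\ge(1-e^{-t})\,\PP(\eta_r\notin O_n\text{ for all }r\le t).$$
So this probability is zero for each $t>0$. By stationarity, the open set $\{t:\eta_t\in O_n\}$ a.s.\ meets every interval with rational endpoints. Thus it is dense.

For each open interval $I$ with rational endpoints, the set $\{t:\eta_t(I)>0\}$ is a.s.\ open and of full measure. Baire's theorem, applied to these two countable families, proves (iii). The argument applies to any conservative diffusion with vaguely continuous paths and the given semigroup. This gives the last statement.
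\end{proof}

\begin{lemma}\label{unique}
Let $X=\R$ and $\sharp=\inn,\M$. If $F\in D_1(\E^\sharp)$ vanishes a.e.\ on $O_n$, then $F=0$.
\end{lemma}

\begin{proof}
Choose $F_j\in\FC(X)$ whose distances to $F$ in the form norm are summable. Then $F_j\to F$ a.e. By \eqref{mecke} and \eqref{forms}, for a.a.\ $(\eta',t)$ the functions $y\mapsto F_j(\eta'+t\delta_y)$ converge in $H^1_{\mathrm{loc}}(\R)$, hence locally uniformly. Take $\eta'=\eta+s\delta_x$ and evaluate at $y=x$. We conclude that, for a.a.\ $(\eta,x,s,t)$, the function
\begin{equation}\label{glue}
y\mapsto F(\eta+s\delta_x+t\delta_y)
\end{equation}
has a continuous version, and that the value of this version at $y=x$ is $F(\eta+(s+t)\delta_x)$.

For $\eta=\sum_is_i\delta_{x_i}$, let $Z(\eta)=\sum_{|x_i|\le n}\lfloor ns_i\rfloor<\infty$. By assumption, $F=0$ a.e.\ on $\{Z=0\}$. Let $k\ge1$, and suppose that $F=0$ a.e.\ on $\{Z=k-1\}$.

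Consider $(\eta,x,r)$ such that $|x|<n$, $nr>1$, and $Z(\eta+r\delta_x)=k$. Write $r=s+t$, where $nt$ lies strictly between the fractional part of $nr$ and $1$. These values of $t$ fill an interval. For each of them, $Z(\eta+s\delta_x+t\delta_y)=k-1$ for a.a.\ $y$. So, for a.a.\ such $(\eta,x,r,t)$, the function \eqref{glue} vanishes a.e., and therefore $F(\eta+r\delta_x)=0$. Almost every measure with $Z=k$ has an atom of mass $>1/n$ in $(-n,n)$. Hence \eqref{mecke} gives $F=0$ a.e.\ on $\{Z=k\}$. The lemma follows by induction.
\end{proof}

\begin{remark}
We do not know whether the condition on the function \eqref{glue} characterizes $D_1(\E^\M)$ inside $D(\E^\M)$. The best constant in \eqref{lsi} and the exact power of the logarithm in Theorem~\ref{kernel} also remain open.
\end{remark}

\end{document}
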